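# Coulomb corrections to photon and dilepton production in pA collisions beyond factorized photon decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate dilepton production by a fast quark crossing the color and Coulomb fields of a heavy nucleus. Both fields are kept to all orders, and the photon decay is not factored out. For pair transverse momenta $q\gg1/R$, with $R$ the nuclear radius, we obtain the Coulomb correction explicitly for any pair mass $M$, dipole amplitude and charge profile. It contains an interference between strong and electromagnetic scattering. In the $e^+e^-$ mass spectrum all even powers of $\alpha Z$ contribute at the leading power of $1/R$, and we sum them. For symmetric pairs with $M=200$ MeV and $q=1$ GeV that carry half of the quark momentum, the correction inside a gold nucleus is below 0.05%. The earlier estimate was up to 10%.

## I. Introduction

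A quark of a high energy proton crosses a nucleus in much less time than it needs to radiate. It therefore interacts coherently with two strong fields: the color field, with $\alpha_s^2A^{1/3}\sim1$, and the Coulomb field, with $\nu\equiv\alpha Z\sim1$. Leptons escape the first but not the second. This matters because photon yields are often deduced from low-mass pairs through the Kroll–Wada relation $d\sigma^{\ell\ell}/dM^2=\alpha\sigma^\gamma/(3\pi M^2)$ [1], which assumes that the pair does not interact.

Tuchin [2] combined the two fields in one dipole formalism. For dileptons he factored out the photon decay and let an almost real photon hit the nucleus. He found a relative correction of up to $4\nu^2/(R^2\ell^2)$, where $\boldsymbol\ell$ is the relative transverse momentum of the leptons. He concluded that photon yields are overestimated by about 10%. His closed-form results are of order $\nu^2$, and the strong and electromagnetic terms in them do not interfere.

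Here we remove the factorization assumption. A photon that converts before it reaches the nucleus is spacelike, with virtuality $Q^2\gtrsim q^2$, and this changes the result qualitatively. We obtain:

- the complete eikonal cross section, Eqs. (21)–(23);
- its explicit form at $q\gg1/R$ for all masses, including the QCD–QED interference, Eqs. (27) and (28);
- the $e^+e^-$ mass spectrum to all orders in $\nu$, Eqs. (31)–(33);
- a bound on the violation of the Kroll–Wada relation that holds for any dipole model, Eq. (37).

Sections II and III describe the fields and the dipole amplitude. Section IV treats photons and Sec. V dileptons. Section VI gives numerical estimates and the limits of validity.

Photon and dilepton production in the color field alone was computed in [3]. In pure QED, all orders in $\nu$ are known for pair production by photons [4,5] and by charged particles [6,7]. More recent work treats bremsstrahlung at the EIC [8] and ultraperipheral collisions [9]. Lowest-order two-photon production of soft pairs with large transverse momentum was estimated in [10]. Our time-ordered method is that of [6], which was applied to $q\bar q$ production in [11]. To our knowledge, the interference between color scattering and Coulomb rescattering of the pair has not been calculated before, nor has the spectrum (31).

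## II. Glauber model

At high energy the nucleus is a thin sheet at light-cone time $x^+=0$. A particle that crosses it at transverse position $\mathbf x$ keeps its position, longitudinal momentum and helicity. A lepton $\ell^-$ acquires a factor $U$, an antilepton a factor $U^*$, and a quark of charge $e_f$ a factor $W$:

$$
U=e^{i\chi},\qquad W=Ve^{-ie_f\chi},\qquad \chi(\mathbf x)=-2\nu\int d^2b'\,T(b')\ln|\mathbf x-\mathbf b'| .\tag{1}
$$

Here $V$ is the color Wilson line. The charge thickness $T$ is smooth, axially symmetric and normalized to one. As in [2], we use the mean Coulomb field. It gives a unit positive charge the transverse momentum

$$
\mathbf K(\mathbf b)=-\nabla\chi=2\nu\,g(b)\,\frac{\mathbf b}{b^2},\tag{2}
$$

where $g(b)$ is the fraction of the charge within radius $b$.

The sheet approximation fails at $b\sim1/q_L$, where $q_L$ is the longitudinal momentum transfer in the nuclear rest frame. For emission of a system of mass $M$ with momentum fraction $z$,

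$$
q_L=\frac{m_N(Q^2+M^2)}{zs},\qquad Q^2=\frac{q^2+z^2m_q^2}{\bar z}.\tag{3}
$$

Here $s$ is the squared quark–nucleon energy, and $\bar z=1-z$ (similarly for other fractions). We assume that $1/q_L$ is much larger than $R$ and the size of the radiating system.

At $b$ much larger than those two sizes, the system absorbs one equivalent photon. Further exchanges give only a common phase, which cancels when the outgoing quark is not observed. In this region $K=2\nu/b$ is replaced by the Weizsäcker–Williams field $2\nu q_LK_1(q_Lb)$ [12]. For small $u$, $\int_u^\infty xK_1^2(x)\,dx=\ln(2/u)-\gamma_E-\frac12$. Matching at $R\ll b_0\ll1/q_L$ therefore gives

$$
\mathcal K\equiv\int d^2b\,K^2=8\pi\nu^2L,\qquad L=\int_0^{b_0}\frac{db}{b}\,g^2+\ln\frac{2}{q_Lb_0}-\gamma_E-\frac12 .\tag{4}
$$

We also need the elastic lepton–nucleus cross section at momentum transfer $\kappa\neq0$, and its Born limit:

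$$
d\sigma_C=|\tilde U(\boldsymbol\kappa)|^2\frac{d^2\kappa}{(2\pi)^2},\qquad d\sigma_B=|\tilde\chi(\boldsymbol\kappa)|^2\frac{d^2\kappa}{(2\pi)^2}.\tag{5}
$$

A tilde denotes the Fourier transform. Both reduce to the Rutherford formula at $\kappa\ll1/R$. Their difference obeys the sum rule (Appendix A)

$$
\int(d\sigma_C-d\sigma_B)\,\kappa^2=8\pi\nu^2f_{\rm BM},\qquad f_{\rm BM}=\operatorname{Re}\psi(1+i\nu)+\gamma_E ,\tag{6}
$$

where $\psi=\Gamma'/\Gamma$ and $f_{\rm BM}$ is the Bethe–Maximon function.

## III. Dipole–nucleus scattering

The average over the color field gives

$$
\mathcal S(\mathbf x,\mathbf x')=\frac1{N_c}\big\langle\operatorname{tr}W(\mathbf x)W^\dagger(\mathbf x')\big\rangle=S(\mathbf x,\mathbf x')\,e^{-ie_f[\chi(\mathbf x)-\chi(\mathbf x')]}.\tag{7}
$$

We take the QCD factor $S$ to be real and invariant under rotations and reflections about the center of the nucleus. No particular model for it is needed.

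For dipoles of size $r\ll R$ the target is locally homogeneous, so that

$$
\mathcal S(\mathbf b+\mathbf r,\mathbf b)\approx\int d^2\kappa\,w_b(\kappa)\,e^{i(\boldsymbol\kappa+e_f\mathbf K)\cdot\mathbf r}.\tag{8}
$$

The function $w_b\ge0$ is the normalized distribution of the momentum transferred by the color field. From now on $\langle\dots\rangle$ denotes the average with $w_b$. The QCD dipole amplitude is $N(b,r)=\langle1-J_0(\kappa r)\rangle$.

Expanding the Coulomb phase gives the electromagnetic part of the dipole cross section,

$$
\sigma_{\rm em}(r)=\frac{e_f^2r^2}{2}\Big[\mathcal K-\int d^2b\,K^2N(b,r)\Big].\tag{9}
$$

For $e_f=1$, the first term has the logarithmic form found in [2]. The second describes absorption by the color field.

## IV. Photon production

Let $\mathbf k$ be the photon transverse momentum relative to the parent quark. The light-cone emission vertices [6] are matrices in quark spin:

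$$
a^i(\mathbf k)=\frac{(2-z)k^i+iz\sigma_3\epsilon^{ij}k^j+iz^2m_q\sigma^i}{z\sqrt{\bar z}},\qquad a^L=\frac{2\sqrt{\bar z}}{z}.\tag{10}
$$

The index $i=1,2$ labels linear polarization, and $a^L=\bar u\gamma^+u/k^+$. The signs of the $\sigma$ terms depend on conventions and drop out. Bilinears of spin matrices are always understood with the normalized trace $\frac12\operatorname{tr}$.

Write $\Lambda=Q^2+M^2$, with $Q^2$ given by (3) at the momentum in question. The photon wave functions are $\psi^i=a^i/\Lambda$ and $\psi^L=Ma^L/\Lambda$. If the outgoing quark is at $\mathbf b$ and the photon at $\mathbf b+\boldsymbol\rho$, the parent quark is at $\mathbf b+z\boldsymbol\rho$. The dipole formula [3], with $S$ replaced by $\mathcal S$, reads

$$
\frac{d\sigma_\lambda}{dz\,d^2q}=\frac{\alpha e_f^2z}{4\pi^2\bar z}\int d^2b\,d^2\rho\,d^2\rho'\,e^{-i\mathbf q\cdot(\boldsymbol\rho-\boldsymbol\rho')}\psi^{\lambda\dagger}(\boldsymbol\rho')\psi^\lambda(\boldsymbol\rho)\,\Xi ,\tag{11}
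$$

$$
\Xi=1+\mathcal S(\mathbf b+z\boldsymbol\rho,\mathbf b+z\boldsymbol\rho')-\mathcal S(\mathbf b+z\boldsymbol\rho,\mathbf b)-\mathcal S(\mathbf b,\mathbf b+z\boldsymbol\rho').\tag{12}
$$

For $m_q=0$ we have $\sum_ia^{i\dagger}(\mathbf k)a^i(\mathbf k')=2P\,\mathbf k\cdot\mathbf k'/(z^2\bar z)$, with $P=1+\bar z^2$. Substituting (8) gives

$$
\frac{d\sigma_T}{dz\,d^2q}=\frac{\alpha e_f^2P}{2\pi^2zq^2}\int d^2b\,X,\qquad \frac{d\sigma_L}{dz\,d^2q}=\frac{\alpha e_f^2\bar z}{\pi^2zq^2}\int d^2b\,X_L,\tag{13}
$$

$$
X=q^2\Big\langle\Big(\frac{\mathbf q'}{q'^2+\eta^2}-\frac{\mathbf q}{q^2+\eta^2}\Big)^2\Big\rangle,\qquad X_L=q^2\eta^2\Big\langle\Big(\frac1{q'^2+\eta^2}-\frac1{q^2+\eta^2}\Big)^2\Big\rangle .\tag{14}
$$

Here $\mathbf q'=\mathbf q-z(\boldsymbol\kappa+e_f\mathbf K)$ and $\eta^2=\bar zM^2$. For real photons, the collinear logarithm at $\mathbf q'=0$ is cut off by the quark mass.

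Outside the nucleus $w_b=\delta^2(\boldsymbol\kappa)$, so a real photon has $X=e_f^2z^2K^2/q^2$. With logarithmic accuracy,

$$
\frac{d\sigma^\gamma_{\rm em}}{dz\,d^2q}=\frac{4\alpha}{\pi}\,e_f^4\,\nu^2L\,\frac{zP}{q^4}.\tag{15}
$$

This has the $z$ and $q^{-4}$ dependence found in [2]. It carries an additional factor $e_f^2$ from the quark charge in the Coulomb phase, and its logarithm is cut off at the scale (3).

## V. Dilepton production

### A. Complete cross section

Let the $\ell^-$, of mass $m$, carry a fraction $y$ of the pair momentum and transverse momentum $y\mathbf q+\boldsymbol\ell$. Define $\omega=y\bar y$ and $p=1-2\omega$. Then $M^2=(\ell^2+m^2)/\omega$, and the conversion vertices are

$$
c^i(\boldsymbol\ell)=\frac{(2y-1)\ell^i+i\sigma_3\epsilon^{ij}\ell^j+im\sigma^i}{\sqrt\omega},\qquad c^L=2\sqrt\omega .\tag{16}
$$

They satisfy $\sum_ic^{i\dagger}(\boldsymbol\ell)c^i(\boldsymbol\ell')=2(p\,\boldsymbol\ell\cdot\boldsymbol\ell'+m^2)/\omega$.

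In light-cone gauge the photon propagator is proportional to $\sum_i\epsilon^i_\mu\epsilon^i_\nu/(k^2+i0)+n_\mu n_\nu/(k^+)^2$. We use the time variable $\tau=x^+/2k^+$. Emission at $\tau_1$ carries the phase $e^{iQ^2\tau_1}$, and conversion at $\tau_2$ carries $e^{iM^2\tau_2}$. The two terms of the propagator become $-i\theta(\tau_2-\tau_1)$ and $\delta(\tau_2-\tau_1)$. The time integrals are expressed through

$$
\Psi_1(\mathbf k,\boldsymbol\ell)=\frac1\Lambda\Big(\frac{a^ic^i}{Q^2}-a^Lc^L\Big),\qquad \Psi_2(\mathbf k,\boldsymbol\ell)=\frac1\Lambda\Big(\frac{a^ic^i}{M^2}+a^Lc^L\Big).\tag{17}
$$

There are three time orderings:

| Ordering | Time integral | Particles crossing the nucleus |
|---|---|---|
| $\tau_1\le\tau_2<0$ | $i\Psi_1$ | quark and pair |
| $\tau_1<0<\tau_2$ | $-ia^ic^i/(Q^2M^2)=-i(\Psi_1+\Psi_2)$ | quark and photon |
| $0<\tau_1\le\tau_2$ | $i\Psi_2$ | parent quark |

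Their sum vanishes in the absence of fields, as it must.

The leptons are at $\mathbf x_1=\mathbf b+\boldsymbol\rho+\bar y\mathbf r$ and $\mathbf x_2=\mathbf b+\boldsymbol\rho-y\mathbf r$. Up to a phase, the amplitude in coordinate space is

$$
W(\mathbf b)U(\mathbf x_1)U^*(\mathbf x_2)\Psi_1-W(\mathbf b)(\Psi_1+\Psi_2)+W(\mathbf b+z\boldsymbol\rho)\Psi_2 .\tag{18}
$$

Integration over the momentum of the outgoing quark makes $\mathbf b$ the same in the amplitude and its conjugate. We may therefore multiply (18) by the unitary matrix $W^\dagger(\mathbf b)$. After Fourier transformation the amplitude becomes $B+D$, with

$$
B=\int d^2\rho\,d^2r\,e^{-i\mathbf q\cdot\boldsymbol\rho-i\boldsymbol\ell\cdot\mathbf r}\,\Psi_1(\boldsymbol\rho,\mathbf r)\,[U(\mathbf x_1)U^*(\mathbf x_2)-1],\tag{19}
$$

$$
D=\int d^2\rho\,e^{-i\mathbf q\cdot\boldsymbol\rho}\,\Psi_2(\boldsymbol\rho,\boldsymbol\ell)\,[W^\dagger(\mathbf b)W(\mathbf b+z\boldsymbol\rho)-1].\tag{20}
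$$

The couplings and phase space give $(4\pi\alpha e_f)^2(z/\bar z)\,dz\,dy\,d^2q\,d^2\ell/[4\omega(2\pi)^6]$. The lepton spin sum supplies a factor of 2. We average over the direction of $\boldsymbol\ell$, so that $d^2\ell=\pi\omega\,dM^2$. With $d\Gamma=dz\,d^2q\,dM^2dy$,

$$
\frac{d\sigma}{d\Gamma}=\frac{\alpha^2e_f^2z}{8\pi^3\bar z}\int d^2b\,\overline{|B+D|^2}=\frac{d\sigma_0}{d\Gamma}+\frac{d\,\delta\sigma}{d\Gamma},\tag{21}
$$

where the overline denotes the average over color and over the target. The term $|D|^2$ is exactly the factorized cross section,

$$
\frac{d\sigma_0}{d\Gamma}=\frac{\alpha}{2\pi M^2}\Big[\Big(p+\frac{2m^2}{M^2}\Big)\frac{d\sigma_T}{dz\,d^2q}+4\omega\frac{d\sigma_L}{dz\,d^2q}\Big].\tag{22}
$$

Its integral over $y$ is the Kroll–Wada relation. Since $B$ carries no color, the remainder is

$$
\frac{d\,\delta\sigma}{d\Gamma}=\frac{\alpha^2e_f^2z}{8\pi^3\bar z}\int d^2b\,\Big\{|B|^2+2\operatorname{Re}B^\dagger\!\int d^2\rho\,e^{-i\mathbf q\cdot\boldsymbol\rho}\,\Psi_2(\boldsymbol\rho,\boldsymbol\ell)\,[\mathcal S(\mathbf b+z\boldsymbol\rho,\mathbf b)-1]\Big\}.\tag{23}
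$$

Equations (21)–(23) hold to all orders in both fields and for all masses. They require no color correlator beyond the dipole.

The cross section is even in $\nu$. To see this, note that every vertex is a real combination of $1$ and $i\sigma_a$, so all spin traces are real in momentum space. Complex conjugation followed by reflection of all coordinates then maps the integrand at $(\mathbf b,\nu)$ to the integrand at $(-\mathbf b,-\nu)$. Odd powers of $\nu$ thus cancel in the average over the direction of $\mathbf b$. This average is understood below.

### B. Large transverse momentum

Let $q\gg1/R$ and $m_q=0$. Then $\rho\sim1/q$, and the phases can be expanded in $\rho/R$. This expansion omits the pole of $\Psi_1$ at $\mathbf k=0$. The pole describes an almost real photon that receives all of $\mathbf q$ from the Coulomb field, and it is cut off by the nuclear form factor.

The dependence of $\Psi_1$ on $\boldsymbol\ell$ is contained in

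$$
\phi^\lambda(\boldsymbol\ell)=\frac{c^\lambda}{\Lambda}=\frac{\omega\,c^\lambda(\boldsymbol\ell)}{\ell^2+\varepsilon^2},\qquad \varepsilon^2=m^2+\omega Q^2 .
$$

This function varies on the scale $\sqrt{\omega\Lambda}$. For $\omega\Lambda R^2\gg1$ we can therefore expand in $r/R$ as well. No lower bound on $M$ is needed, because $D$ does not shift $\boldsymbol\ell$.

Each power of $\nu$ comes with at least one derivative of $\chi$. The leading even term is thus of order $\nu^2/R^2$, and it involves only the linearized phases. It has three parts:

1. the square of the first-order term in $B$;
2. the second-order term in $B$ times $D$ at $\nu=0$;
3. the product of the first-order terms in $B$ and $D$.

The bilinears $c^{\lambda\dagger}(\boldsymbol\ell)c^{\lambda'}(\boldsymbol\ell')$ are invariant under lepton exchange, $(y,\boldsymbol\ell,\boldsymbol\ell')\to(\bar y,-\boldsymbol\ell,-\boldsymbol\ell')$. The third part contains one derivative with respect to $\boldsymbol\ell$ and is therefore odd. It cancels once we symmetrize in $y\leftrightarrow\bar y$, as we do from now on.

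Hence in (23) we may set $\rho=0$ in the phases of $B$ and replace $\mathcal S$ by $S$. Then $B=a^i(\mathbf q)F^i/Q^2-a^LF^L$, where

$$
F^\lambda=\int d^2r\,e^{-i\boldsymbol\ell\cdot\mathbf r}\phi^\lambda(\mathbf r)\,[U(\mathbf b+\bar y\mathbf r)U^*(\mathbf b-y\mathbf r)-1].\tag{24}
$$

After the averages over the directions of $\boldsymbol\ell$ and $\mathbf b$, the lepton tensors are diagonal in polarization. Only four functions remain:

$$
G_T=\sum_i|F^i|^2,\quad G_L=|F^L|^2,\quad H_T=2\operatorname{Re}\sum_ic^{i\dagger}F^i,\quad H_L=2\operatorname{Re}c^LF^L .\tag{25}
$$

The color field enters through

$$
\Pi=\frac{q^2}{q^2+\eta^2}-\Big\langle\frac{\mathbf q\cdot\mathbf q'}{q'^2+\eta^2}\Big\rangle,\qquad Y=\Big\langle\frac{q^2}{q'^2+\eta^2}\Big\rangle-\frac{q^2}{q^2+\eta^2},\tag{26}
$$

where now $\mathbf q'=\mathbf q-z\boldsymbol\kappa$. Both vanish outside the nucleus. Taking the quark traces in (23), we find

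$$
\frac{d\,\delta\sigma}{d\Gamma}=\frac{\alpha^2e_f^2}{8\pi^3zq^2}\int d^2b\,\Big\{P\Big[G_T-\frac{\Pi H_T}{M^2}\Big]+4\bar z\,\big[Q^2G_L-YH_L\big]\Big\}.\tag{27}
$$

With the linearized phase, $F^\lambda=\phi^\lambda(\boldsymbol\ell+\mathbf K)-\phi^\lambda(\boldsymbol\ell)$. Therefore $G=\frac12K^2|\nabla_\ell\phi|^2$ and $H=\frac12K^2c^\dagger\nabla_\ell^2\phi$. With $\Delta=\ell^2+\varepsilon^2=\omega\Lambda$, the required derivatives are

$$
\sum_{jk}\Big(\partial_j\frac{\ell^k}{\Delta}\Big)^2=\frac{2(\ell^4+\varepsilon^4)}{\Delta^4},\quad\Big(\nabla\frac1\Delta\Big)^2=\frac{4\ell^2}{\Delta^4},\quad\nabla^2\frac{\boldsymbol\ell}{\Delta}=-\frac{8\varepsilon^2\boldsymbol\ell}{\Delta^3},\quad\nabla^2\frac1\Delta=\frac{4(\ell^2-\varepsilon^2)}{\Delta^3}.
$$

They give

$$
\begin{aligned}
G_T&=2K^2\,\frac{p(\ell^4+\varepsilon^4)+2m^2\ell^2}{\omega^3\Lambda^4},&G_L&=\frac{8K^2\ell^2}{\omega\Lambda^4},\\
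H_T&=-4K^2\,\frac{2p\,\varepsilon^2\ell^2+m^2(\varepsilon^2-\ell^2)}{\omega^3\Lambda^3},\qquad&H_L&=\frac{8K^2(\ell^2-\varepsilon^2)}{\omega\Lambda^3}.
\end{aligned}\tag{28}
$$

The $G$ terms describe the two-photon process. The $H$ terms are the interference between bremsstrahlung induced by the color field and double Coulomb scattering of the pair. They are of the same order in $\nu/R$, and they are missed if the Drell–Yan and two-photon cross sections are simply added.

### C. Mass spectrum to all orders in $\alpha Z$

We now integrate over $y$ for $m\ll M$. The range is $y_0<y<1-y_0$, with $y_0\simeq m^2/M^2$. Define

$$
\beta=\frac{M^2}{\Lambda},\qquad\xi=\beta\bar\beta,\qquad L_m=\ln\frac{M^2}{m^2}.
$$

We use $\int dy\,p/\omega=2(L_m-1)$ and $\int dy\,m^2/\omega^2=2M^2$. The expressions (28) then integrate to

$$
\begin{aligned}
\int dy\,G_T&=\frac{4K^2}{\Lambda^2}\big[(1-2\xi)L_m-1+4\xi\big],\qquad&\int dy\,Q^2G_L&=\frac{8\xi K^2}{\Lambda^2},\\
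\int dy\,\frac{H_T}{M^2}&=-\frac{8K^2}{\Lambda^2}\big[2\bar\beta L_m-3+4\beta\big],&\int dy\,H_L&=-\frac{8(1-2\beta)K^2}{\Lambda^2}.
\end{aligned}\tag{29}
$$

For electrons this is incomplete. At $\omega\lesssim1/(\Lambda R^2)$ the pair is at least as large as the nucleus, and (28) fails. This is the analogue of the aligned-jet region in deep inelastic scattering. Its width in $y$ is of order $1/(\Lambda R^2)$, so it contributes at the same power as (29). Further corrections in $\rho/R$ are of higher power, so (24)–(27) still apply. Only $G_T$ and $H_T$ are affected, because the longitudinal terms carry an extra factor of $\omega$.

For $y\ll1$ we can replace $U^*(\mathbf b-y\mathbf r)$ by $U^*(\mathbf b)$ in (24). Then, to all orders in $\nu$,

$$
F^i=U^*(\mathbf b)\int\frac{d^2\kappa}{(2\pi)^2}\,e^{i\boldsymbol\kappa\cdot\mathbf b}\,\tilde U(\boldsymbol\kappa)\,\delta\phi^i,\qquad\delta\phi^i=\phi^i(\boldsymbol\ell-\boldsymbol\kappa)-\phi^i(\boldsymbol\ell).\tag{30}
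$$

Screen the field temporarily at a large distance. Since $|U|=1$, Parseval's identity gives $\int d^2b\,G_T=\int d\sigma_C\sum_i|\delta\phi^i|^2$. The function $H_T$ is linear in $\delta\phi^i$.

In both functions, the term of order $\kappa^2$ reproduces (28). This follows from $\int d\sigma_C\,\kappa^2=\int d^2b\,K^2$ and $-\operatorname{Re}U^*\nabla^2U=K^2$. That term is already counted in (29), so we subtract it.

The remainder is of order $\kappa^4$ at small $\kappa$, and the screening can be removed from it. Its $y$ integral converges within the region $y\ll1$ and is computed in Appendix B. Adding both endpoints to (29) and substituting into (27), we obtain

$$
\frac{d\,\delta\sigma}{dz\,d^2q\,dM^2}=\frac{\alpha^2e_f^2}{2\pi^3zq^2(Q^2+M^2)^2}\,\big(C_{\gamma\gamma}+C_{\rm int}\big),\tag{31}
$$

$$
C_{\gamma\gamma}=\mathcal K\Big\{P\big[(1-2\xi)L_m-1+4\xi\big]+8\bar z\xi\Big\}-P\int d\sigma_C\,\kappa^2\Big[(1-2\xi)\ln(1+t)+\frac{(1-4\xi)\,t}{1+t}\Big],\tag{32}
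$$

$$
C_{\rm int}=\int d^2b\,\Big\{2P\,\Pi\,\big[K^2(2\bar\beta L_m-3+4\beta)-2\bar\beta\,\mathcal L(b)\big]+8\bar z(1-2\beta)\,YK^2\Big\}.\tag{33}
$$

Here

$$
t=\frac{\xi\kappa^2}{m^2},\qquad\mathcal L(b)=\operatorname{Re}\Big[U^*(\mathbf b)\int\frac{d^2\kappa}{(2\pi)^2}\,e^{i\boldsymbol\kappa\cdot\mathbf b}\,\tilde U(\boldsymbol\kappa)\,\kappa^2\ln(1+t)\Big].
$$

This is our main result. It holds for any $\nu$ and any fixed ratio $M/Q$, up to powers of $1/(qR)$ and $m/M$. The high energy condition of Sec. II now reads $q_L\ll1/R$ and $q_L\ll m/\sqrt\beta$.

As a check, the coefficient of $\mathcal K$ in (32) is $P\,\mathcal F_T+2\bar z\,\mathcal F_L$, with $\mathcal F_T=(x^2+\bar x^2)L_m-1+4x\bar x$, $\mathcal F_L=4x\bar x$ and $x=Q^2/\Lambda$. Up to a common factor, these are the known QED structure functions of a real photon [12].

For $\xi\gg(mR)^2$ we have $t\gg1$ wherever $d\sigma_C$ differs from $d\sigma_B$. The sum rule (6) then gives the multiphoton part of (32) explicitly:

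$$
C_{\gamma\gamma}-C_{\gamma\gamma}^{\rm Born}=-8\pi\nu^2f_{\rm BM}\,P\Big[(1-2\xi)\ln\frac{\xi\kappa_*^2}{m^2}+1-4\xi\Big].\tag{34}
$$

The scale $\kappa_*\sim1/R$ is defined by $\int(d\sigma_C-d\sigma_B)\,\kappa^2\ln(\kappa/\kappa_*)=0$. The coefficient of the logarithm does not depend on the charge profile.

For a compact pair, multiphoton exchange is suppressed by powers of its size over $R$ [5,7]. Equation (34) shows that this suppression does not survive the integration over $y$, even when both $M$ and $Q$ far exceed $1/R$.

### D. Correction to the Kroll–Wada relation

Detectors usually accept only pairs in which both leptons are energetic. For these pairs (28) applies and $m$ can be neglected. Let $f$ be the ratio of (27) to (22) at fixed $y$ and at fixed $b$ inside the nucleus. Then

$$
f=f_0\,\beta^2\,\frac{1-2\xi+4\bar\beta\,\Pi+2h\,[\xi+(1-2\beta)Y]}{X+hX_L},\qquad f_0=\frac{K^2}{\ell^2},\qquad h=\frac{8\bar z\omega}{Pp}\le2 .\tag{35}
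$$

To this order, $X$ and $X_L$ are evaluated at $K=0$.

The factor $f_0$ is the result of [2]. It equals $G_T/\sum_i|\phi^i|^2$ at $Q=0$, which corresponds to a real incident photon. The conversion method, however, works at $M\ll Q$. There the factor $\beta^2\simeq M^4/Q^4$ turns the $1/M^2$ growth of $f_0$ into a decrease proportional to $M^2$ as $M$ is lowered.

In this limit $f$ can be bounded without a model for $w_b$. Put $v=z^2\kappa^2/q^2$. As $\eta/q\to0$, the averages over the direction of $\boldsymbol\kappa$ are

$$
\frac{\mathbf q\cdot\mathbf q'}{q'^2}\to\theta(1-v),\qquad\frac{q^2}{q'^2}\to\frac1{|1-v|},\qquad\frac{(\mathbf q-\mathbf q')^2}{q'^2}\to\frac v{|1-v|}.
$$

The singularity at $v=1$ is cut off by $\eta$ and contributes positively. These averages, together with the expansion of the squares in (14), give

$$
0\le\Pi=\langle\theta(v-1)\rangle\le\langle\min(v,1)\rangle\le X,\qquad Y\ge-\Pi,\qquad Y=X+X_L-2\Pi .\tag{36}
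$$

The numerator in (35) becomes $1+4\Pi+2hY$. It is at least 1, because $Y\ge-\Pi$ and $h\le2$. It also equals $1+4(1-h)\Pi+2h(X+X_L)$. This is at most $1+4(X+hX_L)$, as one sees by using $\Pi\le X$ for $h\le1$ and $\Pi\ge0$ for $h\ge1$.

Finally, $1-J_0(2\sqrt v)\le1.41\min(v,1)$, so $X\ge N(b,2z/q)/1.41$. To leading order in $M^2/Q^2$ we conclude that

$$
0\le f\le f_0\,\frac{M^4}{Q^4}\Big[4+\frac{1.41}{N(b,2z/q)}\Big].\tag{37}
$$

## VI. Discussion and summary

To compare with [2] we use the inputs of that paper. Gold is modeled as a cylinder, for which we take $R=7$ fm. Then $K\le2\nu/R=32.5$ MeV and $L=\ln(2/q_LR)-\gamma_E-\frac14$. The dipole amplitude is $N=1-\exp[-\frac14(r^2\tilde Q_s^2)^{0.63}]$, with $\tilde Q_s^2=0.93\ \mathrm{GeV}^2$.

For $M=200$ MeV and $y=\frac12$, the estimate of [2] is $f_0=10.6\%$ at the nuclear edge. Now take $q=1$ GeV and $z=\frac12$. Then $M^4/Q^4=4\times10^{-4}$ and $N=0.21$, and (37) gives

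$$
f<5\times10^{-4}
$$

everywhere inside the nucleus. This is more than 200 times smaller than $f_0$.

Two effects increase the correction in more inclusive samples.

- **Distant collisions.** If all impact parameters are accepted, the same inequalities give $f\le f_0(R)\,(M/Q)^4\,(2+2L/X)$. At $\sqrt s=200$ GeV we have $L=5.55$, and the bound is about 0.3%.
- **Asymmetric pairs.** If all $y$ are accepted as well, Eq. (31) applies. The integral in (32) is positive, so $C_{\gamma\gamma}$ is bounded by its first term. In this example that term is at most 2.5% of the factorized yield.

In summary, Eq. (23) gives the full violation of factorized photon decay in the combined color and Coulomb fields. At large transverse momentum it reduces to (27) and (31). Strong and electromagnetic scattering interfere already at order $\nu^2$, and higher orders in $\nu$ survive in the $e^+e^-$ mass spectrum. For symmetric pairs with $M\ll q$, the correction is suppressed by $M^4/Q^4$ relative to the earlier estimate.

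The calculation is eikonal and of lowest order in the emission and conversion vertices. It omits incoherent photon exchange with individual protons, odderon exchange and vector-meson resonances. The numbers above refer to quark–nucleus scattering. The pA cross section follows by folding with the quark distributions, as in [2]. The relative correction grows at small $z$ and at $q\ll M$, where the color-induced yield is small. Equation (35) covers these regions as long as $q\gg1/R$.

## Appendix A: Sum rule

The method follows [13], where the same function is extracted from the region of very small momentum transfers. For small $\delta>0$, the functions $(b/R)^{-\delta}\nabla U$ and $i(b/R)^{-\delta}\nabla\chi$ are square integrable and have the same modulus. Their Fourier transforms therefore have equal norms. We split the difference of the squared norms at a momentum $\kappa_0\ll1/R$.

The region $\kappa>\kappa_0$ gives the left side of (6) when $\delta\to0$ and then $\kappa_0\to0$.

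In the region $\kappa<\kappa_0$ only the tail $U\propto b^{-2i\nu}$ matters. We use

$$
\int_0^\infty db\,b^\mu J_1(\kappa b)=2^\mu\kappa^{-\mu-1}\,\frac{\Gamma(1+\mu/2)}{\Gamma(1-\mu/2)} .
$$

This region then contributes

$$
8\pi\nu^2\int_0^{\kappa_0}\frac{d\kappa}{\kappa}\Big(\frac{\kappa R}{2}\Big)^{2\delta}\Bigg[\bigg|\frac{\Gamma(1-i\nu-\delta/2)}{\Gamma(1+i\nu+\delta/2)}\bigg|^2-\frac{\Gamma^2(1-\delta/2)}{\Gamma^2(1+\delta/2)}\Bigg].
$$

The bracket equals $-2\delta f_{\rm BM}+O(\delta^2)$, and the $\kappa$ integral equals $1/(2\delta)+O(1)$. The limit is $-8\pi\nu^2f_{\rm BM}$. The two regions add to zero, which proves (6).

The model potential used in [7], with $U=(b^2+a^2)^{-i\nu}$, provides an independent check. For this potential

$$
\frac{d\sigma_C}{d^2\kappa}=\frac{4\nu^2a^2\,|K_{1+i\nu}(\kappa a)|^2}{\kappa^2\,|\Gamma(1+i\nu)|^2},\qquad\int d\sigma_C\,\kappa^2\Big(\frac{\kappa a}{2}\Big)^{2\delta}=4\pi\nu^2\,\frac{\Gamma(\delta)\,\Gamma(2+\delta)}{\Gamma(2+2\delta)}\,\bigg|\frac{\Gamma(1+\delta+i\nu)}{\Gamma(1+i\nu)}\bigg|^2 .
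$$

Subtract the Born term and expand in $\delta$. The zeroth order reproduces (6). The first order gives the scale in (34):

$$
\ln\frac{\kappa_*^2a^2}{4}=f_{\rm BM}-1-2\gamma_E+\frac{\operatorname{Re}\psi'(1+i\nu)-\pi^2/6}{2f_{\rm BM}} .
$$

## Appendix B: Endpoint integrals

For $y\ll1$ at fixed $M$ we have $y=(\ell^2+m^2)/M^2$. The integral over $y$, combined with the azimuthal average, is therefore $\int d^2\ell/(\pi M^2)$. We use the shift $\boldsymbol\ell'=\boldsymbol\ell-\beta\boldsymbol\kappa$, familiar from $k_T$-dependent splitting functions [14], and define

$$
d_0=\ell^2+m^2,\qquad d_1=(\boldsymbol\ell-\boldsymbol\kappa)^2+m^2,\qquad d=\beta d_1+\bar\beta d_0=\ell'^2+m^2(1+t).
$$

Then $\ell^2+\varepsilon^2=d_0/\beta$ and $(\boldsymbol\ell-\boldsymbol\kappa)^2+\varepsilon^2=d/\beta$. Also, $2[\boldsymbol\ell\cdot(\boldsymbol\ell-\boldsymbol\kappa)+m^2]=d_0+d_1-\kappa^2$. The lepton traces give

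$$
\sum_i|\delta\phi^i|^2=\frac{2\beta^2}{M^2}\Big[\frac{\kappa^2}{d}-\xi\,\frac{(d_0-d_1)^2}{d^2}\Big],\qquad2\sum_ic^{i\dagger}\delta\phi^i=2\beta\,\frac{(2\beta-1)(d_0-d_1)-\kappa^2}{d},
$$

where $d_0-d_1=2\boldsymbol\ell'\cdot\boldsymbol\kappa+(2\beta-1)\kappa^2$.

We integrate over $\ell<\ell_0$, with $\ell_0\gg\kappa,m$, and use $(2\beta-1)^2=1-4\xi$:

$$
\int dy\sum_i|\delta\phi^i|^2=\frac{2\kappa^2}{\Lambda^2}\Big[(1-2\xi)\ln\frac{\ell_0^2}{m^2(1+t)}+2\xi-\frac{(1-4\xi)\,t}{1+t}\Big],
$$

$$
\int dy\;2\sum_ic^{i\dagger}\delta\phi^i=-\frac{4\kappa^2}{\Lambda}\Big[2\xi\ln\frac{\ell_0^2}{m^2(1+t)}+\beta(2\beta-1)\Big].
$$

The last term in the second integral is the surface term produced by the shift.

At $t=0$, and with $\kappa^2\to K^2$, both expressions agree with (28) integrated over $y_0<y<\ell_0^2/M^2$. Subtracting these values removes $\ell_0$. Doubling to include the endpoint $y\to1$, we find the additions to (29):

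$$
\delta\!\int d^2b\,dy\,G_T=-\frac4{\Lambda^2}\int d\sigma_C\,\kappa^2\Big[(1-2\xi)\ln(1+t)+\frac{(1-4\xi)\,t}{1+t}\Big],\qquad\delta\!\int dy\,\frac{H_T}{M^2}=\frac{16\bar\beta}{\Lambda^2}\,\mathcal L(b).
$$

These are the terms used in (32) and (33).
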